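# Exploiting excited-state lifetimes in the nitrogen vacancy center for feedback-free charge state initialization beyond 99 %

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without feedback, optical initialization of the nitrogen-vacancy (NV) center at room temperature leaves about 8 % of the population in the neutral charge state with two-power green excitation, and about 5 % with simultaneous green and infrared light. We propose a pulse sequence that removes this error floor. A weak green pulse excites both charge states. An infrared pulse follows once the NV⁻ excited state has largely decayed, while the longer-lived NV⁰ excited state is still occupied. In a rate equation model that includes two-photon infrared absorption, we prove that repeating this cycle makes the charge error arbitrarily small, whatever the ratio of ionization to recombination cross sections. With published 531 nm and 1064 nm cross sections and a microwave drive, the bound gives an NV⁻ population above 97 % in 0.19 ms, above 99 % in 3.4 ms and above 99.5 % in 44 ms. Constant illumination cannot reach 98 % in the same model. The combined spin and charge error falls from about 10 % to below 3 %. These are analytical predictions; no experiment or simulation is reported.

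## Introduction

Quantum sensors and registers based on the NV center in diamond require the negative charge state and the spin state $m_s=0$. Green light prepares this state only imperfectly, because it drives both ionization and recombination and leaves 20–30 % of the population in NV⁰ [1,2].

Wirtitsch et al. [1] reduced this error with a strong green pulse, which shelves the center in the NV⁻ singlet, followed by a weak pulse that polarizes the spin. They measured a contrast above 46 %. From their rate model they inferred a charge error of 8 % and a total error of about 10 %, and they identified the lack of a one-way optical transfer from NV⁰ to NV⁻ as a major obstacle.

Adding near-infrared light also favors NV⁻ [3,4]. The best feedback-free optical result known to us is that of Mahdia et al. [5], who reach 95 % within 300 µs, with one measurement at 96 ± 2 %. Infrared light does not give a one-way transfer either, since it ionizes the NV⁻ excited state even at 1524 nm [6,7]. Fidelities of 99.4 % [8] and 98.9 % [9] have been reached by counting photons from a single center and applying real-time feedback.

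Here we show that timing makes the transfer one-way to any desired accuracy. The excited state of NV⁰ lives for 20 ns and that of NV⁻ for at most 11.4 ns [1]. Delaying the infrared pulse therefore suppresses ionization exponentially relative to recombination.

Trading speed for accuracy through a delay is the kinetic proofreading principle of Hopfield and Ninio [10]. Hopper et al. [3] suggested that the longer NV⁰ lifetime contributes to the asymmetry seen under simultaneous illumination. Delayed pulse pairs have been used to study charge conversion [11,12], and a delay has been proposed to avoid ionization during infrared readout [13]. To our knowledge, the use of the delay to remove the initialization error floor is new, as are the bounds below.

## Model: Delayed Recombination to Separate the Charge States

We use the levels and decay rates $\Gamma_{jk}$ of Ref. [1]:

- Levels 1 and 3 are the NV⁻ ground states with $m_s=0$ and $m_s=\pm1$.
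- Levels 2 and 4 are the corresponding excited states, and level 7 is the singlet.
- Levels 5 and 6 are the ground and excited states of NV⁰.

Level $j$ has population $p_j$ and total spontaneous decay rate $\gamma_j$. The charge error is $z=p_5+p_6$.

Green light, the *pump*, excites NV⁻ at rate $P$ and NV⁰ at rate $\sigma_0P$. It ionizes levels 2 and 4 at rate $\sigma_iP$, converts level 6 to NV⁻ at rate $\sigma_rP$, and excites the singlet at rate $\sigma_7P$.

Light at 1064 nm, the *gate*, ionizes levels 2 and 4 at rate $K_i$ and converts level 6 at rate $K_r$ [4]. We also let it excite the NV⁻ ground states and ionize the singlet by two-photon absorption, at rates up to $w$.

An optional microwave drive at the excited-state resonance near 1.4 GHz [14] mixes $m_s=0$ with each of $m_s=\pm1$ at rate $W$. It shortens the NV⁻ lifetime, because level 4 decays faster than level 2. An excited NV⁻ center then survives for a time $t$ with probability at most $c\,e^{-\gamma t}$ (Appendix C), where

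$$
\gamma,\gamma'=\frac{\gamma_2+\gamma_4+3W}{2}\mp\sqrt{\frac{(\gamma_4-\gamma_2-W)^2}{4}+2W^2},\qquad c=\frac{\gamma'-\gamma_2}{\gamma'-\gamma}.\tag{1}
$$

For $W=0$ this gives $\gamma=87.62\ \mu\text{s}^{-1}$ and $c=1$. For $W=30\ \mu\text{s}^{-1}$ it gives $\gamma=116.27\ \mu\text{s}^{-1}$ and $c=1.323$. Both rates exceed the NV⁰ decay rate $\gamma_6=50\ \mu\text{s}^{-1}$.

One cycle lasts $T=t_p+t_d+t_g$ and has three steps:

1. A pump pulse of duration $t_p$ and small area $\theta=\int P\,dt$.
2. A dark delay $t_d$.
3. A gate pulse of duration $t_g$.

Recombination per cycle scales as $\theta e^{-\gamma_6t_d}$. Ionization by the gate scales as $\theta e^{-\gamma t_d}$, and ionization by the pump as $\theta^2$. A long delay and a weak pump make both small compared with recombination. Appendix A lists all transitions and parameters.

## Results

### Error Floor under Constant Illumination

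Adjusting the laser powers alone cannot purify the charge state.

**Proposition 1.** *For either parameter set of Appendix A, every steady state under constant pump ($P>0$), gate and microwave drive has $z>2\,\%$, at any powers.*

The proof is in Appendix B. It covers both high-power shelving and simultaneous green and 1064 nm illumination.

### Gated Initialization

Define $x=e^{-\gamma(t_d+t_g)}$, $\mu=w/\gamma_7$, and the gate efficiencies

$$
\eta_r=\frac{K_r\left[1-e^{-(K_r+\gamma_6)t_g}\right]}{K_r+\gamma_6},\qquad
\eta_i=\frac{K_i\left[1-e^{-(K_i+\gamma)t_g}\right]}{K_i+\gamma}.
$$

**Theorem 2.** *Let the center start in any mixture of its ground levels, with charge error $z_0$, and let $\mu<1$. After $N$ cycles,*

$$
z_N\le z_\infty+z_0e^{-Nr},\qquad z_\infty=\frac{I_1+I_2+I_3}{r}+\mu,\tag{2}
$$

*where*

$$
\begin{aligned}
r&=(1-\mu)\left(1-e^{-\sigma_0\theta}\right)e^{-\gamma_6(t_p+t_d)}\,\eta_r,\\
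I_1&=\sigma_i\theta^2\left(\frac12+\frac{cx}{1-x}\right),\\
I_2&=\frac{c\,\theta\,e^{-\gamma t_d}\,\eta_i}{1-x},\\
I_3&=\frac{w}{\gamma_2}\left[\sigma_i\theta+K_it_g+\frac{\Gamma_{47}}{\gamma_7}(\theta+wt_g)\right].
\end{aligned}\tag{3}
$$

The three terms bound ionization by the pump, ionization by the gate, and the effects of two-photon absorption. The proof in Appendix C uses the full rate equations, with no expansion in laser power.

Table I evaluates the bound for two sets of green cross sections. The 531 nm set was measured with picosecond pulses, as used here [11]. The 520 nm set is the fit of Ref. [1].

**Table I.** Predictions for $t_p=0.1$ ns, $t_g=30$ ns, $z_0\le0.3$ and $N=\lceil6/r\rceil$, for which $z_0e^{-Nr}<0.075\,\%$. The last two columns are upper bounds. The total error includes the 90 µs spin pulse described below, which is not counted in the duration $NT$.

| Row | Pump (nm) | $W$ (µs⁻¹) | Gate (mW) | $t_d$ (ns) | $\theta$ | Duration $NT$ | Charge error | Total error |
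|---|---|---|---|---|---|---|---|---|
| 1 | 531 | 30 | 16 | 44 | $3.5\times10^{-2}$ | 0.19 ms | 2.70 % | 5.1 % |
| 2 | 531 | 30 | 16 | 61 | $5.5\times10^{-3}$ | 3.4 ms | 0.96 % | 3.4 % |
| 3 | 531 | 30 | 16 | 75 | $1.0\times10^{-3}$ | 44 ms | 0.47 % | 2.9 % |
| 4 | 531 | 0 | 6.3 | 97 | $3.0\times10^{-4}$ | 1.0 s | 0.97 % | 3.4 % |
| 5 | 520 | 30 | 16 | 56 | $1.3\times10^{-3}$ | 25 ms | 2.75 % | 5.6 % |
| 6 | 520 | 30 | 6.3 | 73 | $9.0\times10^{-5}$ | 1.9 s | 0.97 % | 3.9 % |

Row 1 nearly halves the 5 % error of Ref. [5] in a comparable time. Row 3 falls below the 0.6 % error reached with feedback [8]. Row 4 passes 99 % without microwaves. Row 6 lowers the charge error of Ref. [1] eightfold using that work's own green parameters.

### Spin Polarization and Contrast

After the last cycle, the gate and microwaves are switched off. A 1 µs pause is followed by weak green light at rate $P$ for a time $t_L$, as in Ref. [1], and the center then relaxes.

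**Proposition 3.** *Let $P\le1\ \mu\text{s}^{-1}$ and $z_N+\sigma_iP^2t_L/\gamma_2\le0.05$. For either parameter set, the final populations obey*

$$
z\le z_N+\frac{\sigma_iP^2t_L}{\gamma_2},\qquad
p_3\le0.01765+e^{-0.4426\,Pt_L}+(18\ \text{ns})\,P.\tag{4}
$$

The proof is in Appendix D. The constant 1.765 % is the low-power spin polarization limit already identified in Ref. [1].

We take the weak pulse of that work, $P=0.15\ \mu\text{s}^{-1}$ for 90 µs. It gives $p_3\le2.29\,\%$, and it adds at most 0.09 % (531 nm) or 0.55 % (520 nm) to $z$. The sum $z+p_3$ is the total error in Table I. In row 3, more than 97.1 % of the population ends in NV⁻ with $m_s=0$, compared with about 90 % for two-power initialization.

The simplified contrast measure that Ref. [1] uses to compare parameter sets rises from 0.358 for two-power initialization to at least 0.372 in row 2. Its value for a pure charge state at the spin polarization limit is 0.379 (Appendix D).

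## Improvement for Any Cross Sections

The durations in Table I depend on the cross sections, but the absence of a floor does not.

**Theorem 4.** *Suppose $\gamma>\gamma_6$ and $\sigma_0,K_r>0$. Let $K_i$ and $K_r$ be linear, and $w$ quadratic, in the gate power. Put $\alpha=\gamma_6/(\gamma-\gamma_6)$. For any $\sigma_i$, $\sigma_r$ and $K_i/K_r$, and any $\varepsilon>0$, a gated sequence reaches $z\le\varepsilon$ from every initial mixture of ground levels. As $\varepsilon\to0$, its duration is*

$$
O\!\left(\varepsilon^{-\nu}\log^2\frac1\varepsilon\right),\qquad
\nu=\begin{cases}1+2\alpha,& w=0,\\ 5+6\alpha,& w>0.\end{cases}\tag{5}
$$

The proof is in Appendix E. The gate may even ionize more strongly than it recombines. The exponent $1+2\alpha$ is 3.7 without microwaves and 2.5 for $W=30\ \mu\text{s}^{-1}$. It describes the cost while $I_3$ is negligible, as in rows 1 and 2. At higher purity the gate must also be weakened, and the cost rises much faster.

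## Summary

A delay between green excitation and infrared conversion turns the lifetime difference between the charge states into an adjustable preference for NV⁻. Within the model, constant illumination leaves a charge error above 2 %, whereas the gated sequence has no error floor. Published parameters give charge errors below 1 % and a total error about three times smaller than that of two-power initialization.

## Discussion and Conclusion

The gain in purity costs time and a second wavelength. Two-power initialization takes only microseconds and remains preferable for short sensing sequences, for which we claim no speedup. Gating suits experiments that already spend milliseconds per shot, such as multi-center correlation measurements with spin-to-charge readout [5]. It needs no photon detection and can act on many centers at once.

The numbers in Table I combine parameters from different samples and need an experimental test. Three uncertainties matter most:

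- **Infrared rates.** Those of Ref. [4] were measured on shallow centers and have large error bars. A twofold larger $K_i$ is offset by 10.5 ns of extra delay at $W=30\ \mu\text{s}^{-1}$. This costs about a factor of three in time while $I_3$ is negligible.
- **Two-photon absorption.** Our value of $w$ is an order-of-magnitude estimate. A hundredfold larger value adds at most 0.06 and 0.55 percentage points to rows 1 and 2. The other rows would need weaker gates and longer times. Green leakage during the gate has a similar effect.
- **Processes outside the model.** Dark ionization at rate $\Gamma_d$ adds $\Gamma_dT/r$ to Eq. (2), so the slow rows require charge-stable centers. Like Refs. [1,4], we omit the NV⁰ quartet state. This presumes that it empties quickly compared with $T/r$, which is at least 31 µs in Table I.

The mechanism can be tested without calibrating any cross section. With a sufficiently weak pump and negligible two-photon absorption, the stationary NV⁰ fraction should fall at least as fast as $e^{-(\gamma-\gamma_6)t_d}$ as the delay grows.

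## Appendix A: Model

The populations obey the linear rate equations with the following transitions.

| Origin | Transition | Rate |
|---|---|---|
| Decay | 2→1, 4→3 | $1/(13\text{ ns})$ |
| | 2→7; 4→7 | $1/(93.5\text{ ns})$; $1/(14.98\text{ ns})$ |
| | 7→1; 7→3 | $1/(186.12\text{ ns})$; $1/(2722\text{ ns})$ |
| | 6→5 | $1/(20\text{ ns})$ |
| Pump | 1→2, 3→4 | $P$ |
| | 2→5, 4→5 | $\sigma_iP$ |
| | 5→6 | $\sigma_0P$ |
| | 6→{1,3,7} | $\sigma_rP$ in total |
| | 7→{2,4} | $\sigma_7P$ in total |
| Gate | 2→5, 4→5 | $K_i$ |
| | 6→{1,3,7} | $K_r$ in total |
| | 1→2, 3→4, 7→5 | at most $w$ each |
| Microwaves | 2→4; 4→2 | $2W$; $W$ |

The decay rates give $\gamma_2=87.618$, $\gamma_4=143.679$, $\gamma_6=50$ and $\gamma_7=5.740$, all in µs⁻¹. Ref. [1] routes singlet excitation through an eighth level, chosen to be so short-lived that it holds no population. We treat that step as instantaneous.

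**Pump.** The cross sections $(\sigma_i,\sigma_0,\sigma_r)$ are $(0.037,\,1.3,\,0.08)$ at 531 nm [11] and $(0.237,\,0.562,\,0.731)$ at 520 nm [1]. For both we use $\sigma_7=0.0059$ [1]. For Proposition 1 we assume that at most a fraction $\chi=0.21$ of recombination events ends in the singlet; the fit of Ref. [1] gives 0.205. Theorems 2 and 4 hold for any recombination branching and any $\sigma_7\le1$.

**Gate.** At 1064 nm, Ref. [4] reports $K_i=1.20\pm0.33$ and $K_r=3.17\pm1.86$ µs⁻¹ per mW, with a recombination cross section of $4.66\times10^{-18}\ \text{cm}^2$. Two such photons carry 2.33 eV, below the ground-state ionization threshold of 2.63 eV [6].

Ref. [6] bounds two-photon ionization of the singlet by about $10^{-50}\ \text{cm}^4\,\text{s}$, comparable to two-photon excitation of NV⁻. We adopt this value for both. The photon flux needed for $K_r=50\ \mu\text{s}^{-1}$ is $1.07\times10^{25}\ \text{cm}^{-2}\text{s}^{-1}$, which gives $w\approx1.2\ \text{s}^{-1}$. The two gate settings are:

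| Gate | $K_r$ (µs⁻¹) | $K_i$ (µs⁻¹) | $w$ (s⁻¹) | $\eta_r$ | $c\,\eta_i$, $W=30$ µs⁻¹ | $c\,\eta_i$, $W=0$ |
|---|---|---|---|---|---|---|
| 16 mW | 50 | 19 | 1.2 | 0.4751 | 0.1826 | 0.1709 |
| 6.3 mW | 20 | 7.6 | 0.192 | 0.2507 | 0.0792 | 0.0752 |

**Microwaves.** We model the drive as incoherent mixing and treat $W$ as a design parameter. For orientation, a resonant line of half-width $\Gamma_\perp$ gives $W\approx\Omega^2/2\Gamma_\perp$. An assumed $\Gamma_\perp=2\pi\times50$ MHz then requires a Rabi frequency $\Omega\approx2\pi\times22$ MHz for $W=30\ \mu\text{s}^{-1}$.

Below, $E=p_2+p_4$ denotes the excited NV⁻ population.

## Appendix B: Constant Illumination

*Proof of Proposition 1.* In a steady state, the recombination flux $J=(\sigma_rP+K_r)p_6$ equals the ionization flux. Hence $J\ge(\sigma_iP+K_i)E$, and

$$
p_6\ge\rho E,\qquad \rho=\min\{\sigma_i/\sigma_r,\;K_i/K_r\}.
$$

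The balance of level 6 reads $\sigma_0Pp_5=\gamma_6p_6+J$. Therefore

$$
z\ge\rho E+\frac{\rho\gamma_6}{\sigma_0}\frac EP+\frac1{\sigma_0}\frac JP .
$$

The balance of levels 2 and 4 gives $P(p_1+p_3)\le\gamma_4E+J$. That of level 7 gives $(\gamma_7+\sigma_7P)p_7\le\Gamma_{47}E+\chi J$. Therefore

$$
1-z\le\left(1+\frac{\Gamma_{47}}{\gamma_7}\right)E+\gamma_4\frac EP+\left(1+\frac\chi{\sigma_7}\right)\frac JP .
$$

Comparing the two sums term by term,

$$
\frac z{1-z}\ge\min\left\{\frac{\rho}{1+\Gamma_{47}/\gamma_7},\ \frac{\rho\gamma_6}{\sigma_0\gamma_4},\ \frac{\sigma_7}{\sigma_0(\sigma_7+\chi)}\right\}.
$$

The entries are 0.030, 0.10 and 0.021 at 531 nm, and 0.026, 0.20 and 0.049 at 520 nm. In both cases $z>0.02$. ∎

## Appendix C: The Gated Cycle

*Proof of Theorem 2.*

**Survival of excited NV⁻.** In the dark, $(\dot p_2,\dot p_4)^{\mathsf T}=-M(p_2,p_4)^{\mathsf T}$, with

$$
M=\begin{pmatrix}\gamma_2+2W&-W\\-2W&\gamma_4+W\end{pmatrix}.
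$$

Its eigenvalues are $\gamma$ and $\gamma'$ of Eq. (1). The characteristic polynomial equals $2W(\gamma_4-\gamma_2)\ge0$ at $\gamma_2$ and $-W(\gamma_4-\gamma_2)\le0$ at $\gamma_4$. Thus $\gamma_2\le\gamma\le\gamma_4\le\gamma'$.

Let $Q_j(t)$ be the probability of remaining excited after starting in level $j\in\{2,4\}$. The conditions $Q_j(0)=1$ and $\dot Q_j(0)=-\gamma_j$ give

$$
Q_j(t)=c_je^{-\gamma t}+(1-c_j)e^{-\gamma't},\qquad c_j=\frac{\gamma'-\gamma_j}{\gamma'-\gamma}.
$$

Here $c_2=c\ge1$ and $0\le c_4\le1$. Moreover, both levels decay at a rate of at least $\gamma_2$. Hence

$$
Q_j(t)\le\min\{c\,e^{-\gamma t},\ e^{-\gamma_2t}\}.\tag{6}
$$

Write $K_i(t)$, $K_r(t)$ and $w(t)$ for the gate rates, which vanish when the gate is off. Ionization is independent of spin, so

$$
E(t)=\sum_{j=2,4}\int_0^t s_j(t')\,Q_j(t-t')\,e^{-\int_{t'}^t[\sigma_iP(u)+K_i(u)]\,du}\,dt',\tag{7}
$$

where $s_j$ is the optical flux into level $j$. Since the populations sum to one and $\sigma_7\le1$, we have $s_2+s_4\le P(t)+w(t)$.

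**Charge balance.** Let $R=[\sigma_rP+K_r(t)]p_6$ be the recombination flux. Then

$$
\dot z\le[\sigma_iP+K_i(t)]E+wp_7-R,\qquad \dot p_7\le\Gamma_{47}E+R-\gamma_7p_7 .
$$

For $Z=z+\mu p_7$ the terms in $p_7$ cancel:

$$
\dot Z\le[\sigma_iP+K_i(t)+\mu\Gamma_{47}]E-(1-\mu)R.\tag{8}
$$

**Ionization in one cycle.** We split Eq. (7) into the part excited by the pump and the part excited by two-photon absorption.

(i) During a pump pulse, let $\vartheta\in[0,\theta]$ be the area delivered so far. This pulse contributes at most $\vartheta$ to $E$. The $k$th previous pulse ended at least $k(t_d+t_g)$ earlier, so it contributes at most $c\theta x^k$ by Eq. (6). The resulting ionization is at most

$$
\sigma_i\int_0^\theta\left(\vartheta+\frac{c\theta x}{1-x}\right)d\vartheta=I_1 .
$$

(ii) At time $u$ into the gate, all pump pulses together contribute at most

$$
\frac{c\,\theta\,e^{-\gamma t_d}\,e^{-(\gamma+K_i)u}}{1-x}.
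$$

Multiplying by $K_i$ and integrating over $0\le u\le t_g$ gives $I_2$.

(iii) Two-photon excitation contributes at most $w/\gamma_2$ to $E$ at any time. Its ionization over a cycle is at most $(w/\gamma_2)(\sigma_i\theta+K_it_g)$.

(iv) By Eqs. (6) and (7), $E$ is at most the convolution of the periodic function $P(t)+w(t)$ with $e^{-\gamma_2t}$. Its integral over a cycle is therefore at most $(\theta+wt_g)/\gamma_2$. Multiplying by $\mu\Gamma_{47}$ and adding (iii) gives $I_3$.

**Recombination in one cycle.** A center that starts the cycle in level 5 is excited by the pump with probability $1-e^{-\sigma_0\theta}$. A center that starts in level 6 is already excited.

Represent the exits from level 6 by independent Poisson processes for decay, pump-induced recombination and gate-induced recombination. With probability at least $e^{-\gamma_6(t_p+t_d)}$, no decay event occurs before the gate. Given this, a gate event occurs during the gate and before any decay event with probability $\eta_r$. On these events the center recombines, either through the gate or earlier through the pump.

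The integral of $R$ is the expected number of recombinations. For a cycle that starts with charge error $z_n$, it follows that

$$
(1-\mu)\int_{\text{cycle}}R\,dt\ge r\,z_n .
$$

**Iteration.** Integrating Eq. (8) over a cycle and using $z_n\ge Z_n-\mu$,

$$
Z_{n+1}\le(1-r)Z_n+I_1+I_2+I_3+r\mu=(1-r)Z_n+rz_\infty .
$$

Since $Z_0=z_0$, $z_N\le Z_N$ and $(1-r)^N\le e^{-Nr}$, Eq. (2) follows. ∎

**Evaluation.** Equation (3) gives the following terms for Table I. In every row $\mu<3\times10^{-7}$.

| Row | $r$ | $I_1/r$ (%) | $I_2/r$ (%) | $I_3/r$ (%) |
|---|---|---|---|---|
| 1 | $2.33\times10^{-3}$ | 0.973 | 1.647 | 0.001 |
| 2 | $1.595\times10^{-4}$ | 0.351 | 0.524 | 0.005 |
| 3 | $1.444\times10^{-5}$ | 0.128 | 0.206 | 0.055 |
| 4 | $7.62\times10^{-7}$ | 0.219 | 0.604 | 0.067 |
| 5 | $2.10\times10^{-5}$ | 0.954 | 1.681 | 0.038 |
| 6 | $3.28\times10^{-7}$ | 0.293 | 0.448 | 0.153 |

## Appendix D: Spin Polarization and Luminescence

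*Proof of Proposition 3.* We take the center to be relaxed after the pause. For the pulse used in Table I, the residues left after 1 µs already satisfy the bounds on $E$, $p_6$ and $p_7$ below, which is all that the argument needs.

From $\dot E\le P-\gamma_2E$ we obtain $E\le P/\gamma_2$. Then $\dot z\le\sigma_iPE$ gives the first inequality of Eq. (4), so $z\le0.05$ throughout.

The equation for level 6 gives $p_6\le0.05\,\sigma_0P/\gamma_6$. Both parameter sets have $\sigma_0\sigma_r\le0.42$. Together with $\dot p_7\le\Gamma_{47}E+\sigma_rPp_6-\gamma_7p_7$, this yields

$$
E\le(11.42\ \text{ns})P,\qquad \sigma_rp_6\le(0.42\ \text{ns})P,\qquad p_7\le(133\ \text{ns})P.\tag{9}
$$

Define $V=p_3+v_2p_2+v_4p_4+bp_7$, with

$$
b=\frac{\Gamma_{73}}{\gamma_7}=0.0640,\qquad v_2=\frac{b\,\Gamma_{27}}{\gamma_2}=0.007812,\qquad v_4=\frac{\Gamma_{43}+b\,\Gamma_{47}}{\gamma_4}=0.5651 .
$$

Spontaneous decay conserves $V$, so $V$ is the population that ends in level 3 once the light is switched off. Under illumination,

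$$
\dot V\le P\left[v_2p_1-(1-v_4)p_3+\sigma_7p_7+\sigma_rp_6\right].
$$

Put $\kappa=1+v_2-v_4=0.4427$. Inserting $p_1\le1-p_3$ and $p_3\ge V-v_4E-bp_7$ gives

$$
\dot V\le\kappa P\left(\frac{v_2}{\kappa}+\Delta-V\right),\qquad
\Delta=v_4E+\left(b+\frac{\sigma_7}{\kappa}\right)p_7+\frac{\sigma_rp_6}{\kappa}.
$$

By Eq. (9), $\Delta\le(6.5+10.3+1.0)\ \text{ns}\times P<(18\ \text{ns})P$. Integrating with $V(0)\le1$ and $v_2/\kappa<0.01765$ gives the second inequality of Eq. (4). ∎

The simplified contrast in Table II of Ref. [1] can be written as

$$
C=\frac{(q_2-q_4)(p_1-p_3)}{q_2p_1+q_4p_3+0.6\,z},\qquad q_2=\frac{\Gamma_{21}}{\gamma_2},\quad q_4=\frac{\Gamma_{43}}{\gamma_4}.
$$

This measure lies below the time-resolved peak contrast and serves only for comparison. With $p_1=1-p_3-z$, it decreases in both $z$ and $p_3$.

- Two-power initialization, with $(z,p_3)=(0.08,\,0.016)$, gives $C=0.358$.
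- Row 2, with $z\le0.0105$ and $p_3\le0.0229$, gives $C\ge0.372$.
- The limit $(z,p_3)=(0,\,0.01765)$ gives $C=0.379$.

## Appendix E: Efficiency

*Proof of Theorem 4.* Fix $t_p$, $t_g$, $W$ and a reference gate power at which $\mu\le1/2$. Scale that power by $g\le1$, so that $K_i,K_r\propto g$ and $w\propto g^2$. Put $y=e^{-\gamma_6t_d}$, so that $e^{-\gamma t_d}=y^{1+1/\alpha}$. Note that $x\le e^{-\gamma t_g}<1$.

For $\theta\le1$, Eq. (3) gives constants $a,B>0$, independent of $\theta$, $g$ and $y$, such that

$$
r\ge a\,\theta gy,\qquad I_1\le B\theta^2,\qquad I_2\le B\theta gy^{1+1/\alpha},\qquad I_3\le Bg^2(\theta+g).
$$

Since $\mu\le g^2/2\le g/y$, there is a constant $B'$ with

$$
z_\infty\le B'\left(\frac{\theta}{gy}+y^{1/\alpha}+\frac gy+\frac{g^2}{\theta y}\right).\tag{10}
$$

The last two terms are absent when $w=0$.

For $0<\delta<1$, choose $y=\delta^\alpha$ and $\theta=\delta gy$. The first two terms in Eq. (10) then equal $\delta$.

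- If $w=0$, take $g=1$. Then $r\ge a\delta^{1+2\alpha}$.
- If $w>0$, take $g=\delta^2y^2$. The last two terms become $\delta^2y$ and $\delta$, and $r\ge a\delta^{5+6\alpha}$.

In both cases, $N=\lceil r^{-1}\ln(1/\delta)\rceil$ cycles give $z_N\le(4B'+1)\delta$ by Theorem 2. Each cycle lasts $T=O(\log(1/\delta))$. Setting $\delta=\varepsilon/(4B'+1)$ proves Eq. (5). ∎

## References

[1] D. Wirtitsch et al., arXiv:2605.13480; Phys. Rev. Research **5**, 013014 (2023).

[2] N. Aslam, G. Waldherr, P. Neumann, F. Jelezko and J. Wrachtrup, New J. Phys. **15**, 013064 (2013).

[3] D. A. Hopper, R. R. Grote, A. L. Exarhos and L. C. Bassett, Phys. Rev. B **94**, 241201 (2016).

[4] I. Meirzada, Y. Hovav, S. A. Wolf and N. Bar-Gill, arXiv:1709.04776.

[5] M. Mahdia, A. Lozovoi, J. Rovny, Z. Yuan, C. A. Meriles and N. P. de Leon, Phys. Rev. Applied **25**, 014006 (2026); arXiv:2506.00707.

[6] N. Jegenyes et al., arXiv:2611.03343.

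[7] P. K. Shandilya et al., arXiv:2411.10638.

[8] D. A. Hopper, J. D. Lauigan, T.-Y. Huang and L. C. Bassett, Phys. Rev. Applied **13**, 024016 (2020).

[9] T. Xie et al., arXiv:2101.12048.

[10] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **71**, 4135 (1974); J. Ninio, Biochimie **57**, 587 (1975).

[11] L. Hacquebard and L. Childress, Phys. Rev. A **97**, 063408 (2018).

[12] X.-D. Chen et al., arXiv:1610.08584.

[13] I. Meirzada, S. A. Wolf, A. Naiman, U. Levy and N. Bar-Gill, arXiv:1906.05055.

[14] G. D. Fuchs et al., Phys. Rev. Lett. **101**, 117601 (2008); Nat. Phys. **6**, 668 (2010).
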